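\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm,slashed}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\nb}{\bar n}
\begin{document}

\title{New physics in spin correlations in $q\bar q\to t\bar t$
at arbitrary operator dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I determine which new couplings, of any operator dimension, can be extracted at
tree level from the fully differential cross section of
$q\bar q\to t\bar t\to6$ fermions. Through dimension $2n+6$, exactly
$8+n(7n+17)/2$ combinations are visible in interference with the Standard Model.
All twenty couplings through dimension~8 can be separated. The first invisible
combination has dimension~10, and it generates all the others. Through
dimension~9 the interfering production couplings are fixed uniquely even when they
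are large. The Fisher information on all the couplings is integrated over the
decay phase space in closed form.
\end{abstract}
\maketitle

\section{Introduction}

Particles too heavy to be produced leave an infinite tower of operators in the
effective Lagrangian. A fit keeps the first few, so it is important to know whether
the data could distinguish them from the rest. Here I answer this question for top
pair production by quark annihilation.

Top pairs are a favorable case, because their decays reveal the whole spin density
matrix. Torma~\cite{Torma} found that eight couplings of dimension at most six
interfere with the Standard Model (SM) process $q\bar q\to g\to t\bar t$ and the
subsequent decays. He computed their contributions to the fully differential cross
section and found, in a Monte Carlo likelihood analysis, that they can be measured
almost independently.

The dimension~6 analysis has since been developed much further. It now includes
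gluon fusion and complete sets of spin
observables~\cite{Degrande,Baumgart,Bernreuther}, terms quadratic in the
couplings~\cite{Aoude}, and QCD corrections~\cite{Severi}. Recent work separates CP
violation in production from that in decay~\cite{Lamba} and follows optimal
observables through a detector simulation~\cite{Perelstein}. The Fisher information
in decay angles has been studied for individual couplings of $\tau$
pairs~\cite{Ai,Du}. Bases of contact amplitudes are also available beyond
dimension~6~\cite{Durieux,Hunter,Bradshaw}. However, independent amplitudes need not
give independent distributions, since the initial helicities are not observed. To my
knowledge it has not been determined which of the higher operators can be told apart.

I obtain three results. The first is the complete list of combinations, at every
dimension, that cancel from the interference. The second is the complete list of
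ambiguities when the interfering production couplings are kept exactly. Both lists
are empty below dimension~10. The third is an analytic expression for the information
matrix, which also explains the nearly diagonal covariance found in
Ref.~\cite{Torma}.

Section~\ref{sec:par} gives the general amplitude and counts its couplings. In
Sec.~\ref{sec:dsigma} I compute the differential cross section and find what it
determines. Section~\ref{sec:sens} treats the statistical accuracy, and
Sec.~\ref{sec:concl} summarizes the results and their limits. Three derivations are
placed in the Appendices.

\section{Parametrization of new physics in interference at any dimension}
\label{sec:par}

I adopt the framework of Ref.~\cite{Torma} without its bound on the dimension:
\begin{itemize}
\item The calculation is at tree level, with a Hermitian Lagrangian and unpolarized
beams. The $t$ and $W$ are on shell, and all other fermions are massless.
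\item New vertices contain a top field. Electroweak production is neglected.
\item Only \emph{interfering} couplings are kept. These have the color structure and
light fermion helicities of the SM amplitude.
\item Couplings are counted for one light flavor, or are taken flavor universal.
\end{itemize}

Let $p_1,p_2,k_1,k_2$ be the momenta of $q,\bar q,t,\bar t$, let $m$ be the top mass,
and put $K=k_1-k_2$. In the zero momentum frame (ZMF) the top has speed $\beta$,
Lorentz factor $\gamma$ and scattering angle $\Theta$. I use the invariants
\begin{equation}
X=\frac{\hat s}{4m^2}=\gamma^2,\qquad
w=\frac{\hat t-\hat u}{4m^2}=X\beta\cos\Theta,\qquad
D=X(X-1)-w^2=X^2\beta^2\sin^2\Theta .
\end{equation}
A light quark of helicity $h/2$, with $h=\pm1$, enters through the current
$j_h^\mu=\bar v(p_2)\gamma^\mu\frac12(1+h\gamma_5)u(p_1)$. Apart from the octet color
factor, the most general interfering amplitude is
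\begin{equation}\label{eq:amp}
{\cal M}_h=\frac{g_s^2}{\hat s}\,j_{h\mu}\;\bar u(k_1)\left[V_h\gamma^\mu
+hA_h\gamma^\mu\gamma_5-(S_h-iP_h\gamma_5)\frac{K^\mu}{2m}\right]v(k_2),
\end{equation}
\begin{equation}\label{eq:ff}
V_h=1+\kappa+X\hat V_h,\qquad A_h=X\hat A_h,\qquad
S_h=\kappa+X\hat S_h,\qquad P_h=\tilde\kappa+X\hat P_h .
\end{equation}
Here $\kappa$ and $\tilde\kappa$ are the chromomagnetic and chromoelectric moments.
The eight hatted functions are arbitrary real polynomials in $X$ and $w$. A monomial
of degree $n$ represents a four-quark operator of dimension $2n+6$ in
$\hat V,\hat A$, and of dimension $2n+7$ in $\hat S,\hat P$. Bases of this kind are
known~\cite{Durieux,Hunter,Bradshaw}. Since the results depend on the exact polynomial
structure, Appendix~\ref{app:basis} derives this one.

For any $f_h$ I write $f^\pm=(f_{h=1}\pm f_{h=-1})/2$. The four-quark couplings
$c_{VV},c_{AV},c_{AA},c_{VA}$ of Ref.~\cite{Torma} are then the constant terms of
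$\hat V^+,\hat V^-,\hat A^+,\hat A^-$, in that order.

Higher dimensions add nothing to the decay. On shell, $t\to bW$ has only two helicity
amplitudes with a left-handed $b$, so the interfering vertex is always proportional
to~\cite{Aguilar}
\begin{equation}\label{eq:tbW}
\bar u_b\,\tfrac12(1+\gamma_5)\,\gamma^\mu\left(1+g_W\,\slashed p_W/m_W\right)u_t ,
\end{equation}
with one complex constant $g_W$. The overall factor cancels against the top width.

Chirality-flipping operators need a Higgs field when the electroweak symmetry is
realized linearly. I therefore group dimensions $2n+5$ and $2n+6$ together as
\emph{order} $n$. Order zero contains eight real couplings: $\kappa$, $\tilde\kappa$,
the four $c$'s and the two parts of $g_W$. Each order $n\ge1$ adds $4(n+1)$ couplings
from $\hat V,\hat A$ and $4n$ from $\hat S,\hat P$. The total through order $n$ is
$8+4n(n+2)$.

\section{Contributions to the differential cross section and their ambiguities}
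\label{sec:dsigma}

I begin with the decay. In the top rest frame, let $\bf n$ be the direction of the
$\ell^+$ (or $\bar d$), let $\xi=2E_\ell/m$, and let $\varphi$ be the azimuth of the
neutrino around $\bf n$. Put $r_W=m_W/m$, so that $r_W^2\le\xi\le1$. A Fierz
transformation turns the amplitude from~(\ref{eq:tbW}) into
$\langle b\nu\rangle[\ell|(1+g_W\slashed p_\nu/m_W)u_t$. On the two-component top
spinor $\chi$, the matrix $\slashed p_\nu$ acts as $E_\nu-{\bf p}_\nu\cdot\bm\sigma$.
Splitting ${\bf p}_\nu$ into its parts along and normal to $\bf n$ gives
\begin{gather}\label{eq:decay}
{\cal M}_{t\to3}\propto\sqrt{\xi(1-\xi)}\,\left[(1+g_W\alpha_\parallel)\,
\chi_{\bf n}^\dagger-g_W\alpha_\perp e^{i\varphi}\chi_{-\bf n}^\dagger\right]\chi,\\
\alpha_\parallel=\frac{r_W}{\xi},\qquad
\alpha_\perp^2=\frac{(1-\xi)(\xi-r_W^2)}{\xi^2},\nonumber
\end{gather}
where $\chi_{\bf n}$ has spin along $\bf n$. The antitop decay is the CP image of this
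one, with $g_W\to g_W^*$. Its analyzer $\bar{\bf n}$ is \emph{minus} the direction of
the $\ell^-$ (or $d$) in the antitop frame. Both rest frames are reached from the ZMF
by pure boosts.

For $g_W=0$ the cross section, without the $W$ branching fractions, is
\begin{equation}\label{eq:dsigma}
d\sigma=\frac{2\pi\alpha_s^2\beta}{9\hat s}\;Z\;d\cos\Theta\;
\frac{d\Omega_{\bf n}}{4\pi}\frac{d\Omega_{\bar{\bf n}}}{4\pi}\;d\Pi\,d\bar\Pi .
\end{equation}
The measure $d\Pi\propto\xi(1-\xi)\,d\xi\,d\varphi$ is normalized to one, and
$d\bar\Pi$ is its antitop counterpart. All production couplings enter through
$Z(X,w,{\bf n},\bar{\bf n})$.

To compute $Z$, let $\hat{\bf p}$ and $\hat{\bf k}$ be the quark and top directions in
the ZMF. Define $\hat{\bf r}=(\hat{\bf p}-\cos\Theta\,\hat{\bf k})/\sin\Theta$ and
${\bf e}_2=\hat{\bf r}\times\hat{\bf k}$. The current $j_h$ is purely spatial and
proportional to
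$\bm\epsilon=\sin\Theta\,\hat{\bf k}-\cos\Theta\,\hat{\bf r}+ih\,{\bf e}_2$. In the
Dirac representation, with $E=\gamma m$,
\[
u=\begin{pmatrix}\sqrt{E+m}\,\chi\\
\sqrt{E-m}\,\bm\sigma\!\cdot\!\hat{\bf k}\,\chi\end{pmatrix},\qquad
v=\begin{pmatrix}-\sqrt{E-m}\,\bm\sigma\!\cdot\!\hat{\bf k}\,\eta\\
\sqrt{E+m}\,\eta\end{pmatrix}.
\]
The top current in~(\ref{eq:amp}), projected on $\bm\epsilon$, becomes
$2E\,\chi^\dagger(T_0+{\bf T}\cdot\bm\sigma)\eta$, where
$T_0=i\gamma\beta\sin\Theta\,P_h$ and
\begin{align}
{\bf T}&=V_h\left[\bm\epsilon-(1-\gamma^{-1})\sin\Theta\,\hat{\bf k}\right]
+ih\beta A_h\,\hat{\bf k}\times\bm\epsilon+\gamma\beta^2\sin\Theta\,S_h\,\hat{\bf k}
\nonumber\\
&=\frac{\sin\Theta}{\gamma}L_h\,\hat{\bf k}-\frac{R_h}{X\beta}\,\hat{\bf r}
+ihN_h\,{\bf e}_2 .\label{eq:T}
\end{align}
The three combinations in the second line are polynomials:
\begin{equation}\label{eq:LRN}
L_h=V_h+(X-1)S_h,\qquad R_h=wV_h+(X-1)A_h,\qquad N_h=V_h+w\hat A_h .
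\end{equation}

The result is simplest in the off-diagonal basis~\cite{Parke}. With the abbreviations
\begin{equation}
x=\beta^2\sin^2\Theta,\qquad y=\gamma\beta\sin\Theta,\qquad z=\beta\cos\Theta,\qquad
\omega=\sqrt{1-x},
\end{equation}
its axes are ${\bf e}_2$ and
\[
{\bf e}_1=\frac{\gamma^{-1}\sin\Theta\,\hat{\bf k}-\cos\Theta\,\hat{\bf r}}{\omega},
\qquad
{\bf e}_3=\frac{\cos\Theta\,\hat{\bf k}+\gamma^{-1}\sin\Theta\,\hat{\bf r}}{\omega}.
\]
In this basis $T_0=it_0$ and ${\bf T}=(t_1,iht_2,t_3)$, with real components
\begin{equation}\label{eq:t}
t_0=yP_h,\quad t_1=\omega V_h+\frac{zA_h+xS_h}{\omega},\quad t_2=V_h+zA_h,\quad
t_3=\frac{y\,(wS_h-A_h)}{X\omega}.
\end{equation}
The decays project on $\chi\chi^\dagger=\frac12(1+{\bf n}\cdot\bm\sigma)$ and
$\eta\eta^\dagger=\frac12(1-\bar{\bf n}\cdot\bm\sigma)$. Evaluating
$Z=\frac12\sum_h|\chi^\dagger(T_0+{\bf T}\cdot\bm\sigma)\eta|^2$ as a trace gives
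\begin{align}\label{eq:Z}
Z=\frac14\sum_h\Big\{&t_0^2(1-{\bf n}\cdot\bar{\bf n})
+\sum_{i=1}^3t_i^2(1+{\bf n}\cdot\bar{\bf n}-2n_i\nb_i)
-2t_1t_3(n_1\nb_3+n_3\nb_1)\nonumber\\
&+2ht_2\left[t_1(n_3+\nb_3)-t_3(n_1+\nb_1)+t_0(n_2-\nb_2)\right]\nonumber\\
&+2t_0\left[t_1({\bf n}\times\bar{\bf n})_1+t_3({\bf n}\times\bar{\bf n})_3\right]
\Big\}.
\end{align}
This expression is exact in the couplings of~(\ref{eq:ff}).

In the SM $(t_0,t_1,t_2,t_3)=(0,\omega,1,0)$. Expanding around this point, with
$\delta V=V-1$, I find
\begin{equation}\label{eq:lin}
Z_{\rm SM}=\left(1-\frac x2\right)(1+n_3\nb_3)+\frac x2F_1,\qquad
\delta Z=a_0(1+n_3\nb_3)+\sum_{j=1}^6a_jF_j ,
\end{equation}
where
\begin{equation}\label{eq:a}
\begin{aligned}
a_0&=(2-x)\,\delta V^++2zA^++xS^+,\\
a_1&=x\,(\delta V^+-S^+),&F_1&=n_1\nb_1-n_2\nb_2,\\
a_2&=y\,(A^+-wS^+)/X,&F_2&=n_1\nb_3+n_3\nb_1,\\
a_3&=\left[2(1-x)V^-+(2-x)zA^-+xS^-\right]/\omega,\qquad&F_3&=n_3+\nb_3,\\
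a_4&=y\,(A^--wS^-)/(X\omega),&F_4&=n_1+\nb_1,\\
a_5&=y\,P^-,&F_5&=n_2-\nb_2,\\
a_6&=y\,\omega\,P^+,&F_6&=n_2\nb_3-n_3\nb_2 .
\end{aligned}
\end{equation}
Seven angular functions thus describe the interference of the entire tower. Only $a_0$
survives if the decay angles are integrated out. As a check, restrict to order zero and
substitute ${\bf n}=(-\sin\vartheta\sin\phi,\sin\vartheta\cos\phi,\cos\vartheta)$ and
$\bar{\bf n}=(-\sin\bar\vartheta\sin\bar\phi,-\sin\bar\vartheta\cos\bar\phi,
\cos\bar\vartheta)$. This reproduces the six production terms $Z_\kappa$ and $Z_C$ of
Ref.~\cite{Torma}.

To include $g_W$, write
\begin{equation}
Z_{\rm SM}=\left(1-\frac x2\right)\zeta,\qquad\zeta=1+{\bf B}\cdot{\bf n},\qquad
{\bf B}=(\lambda\nb_1,-\lambda\nb_2,\nb_3),\qquad\lambda=\frac{x}{2-x}.
\end{equation}
The vector $\bf B$ is the top polarization at given $\bar{\bf n}$.
By~(\ref{eq:decay}), with a suitable origin for $\varphi$, the top decay changes the
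cross section by the relative amount
\begin{equation}\label{eq:score}
2\,{\rm Re}\,g_W\left(\alpha_\parallel-\av{\alpha_\parallel}\right)
-2\alpha_\perp\,{\rm Re}\left(g_We^{i\varphi}\right)
\frac{|{\bf B}\times{\bf n}|}{\zeta}.
\end{equation}
The subtracted average, taken with $d\Pi$, is the change of the top width. The antitop
adds a similar term. Expression~(\ref{eq:score}) averages to zero over $d\Pi$, which is
the known decoupling of the lepton angles from the decay vertex~\cite{Decoupling}. It
does not vanish identically unless $g_W=0$. Since $\delta Z$ is independent of $\xi$ and
$\varphi$, no production coupling can compensate it.

A combination of couplings is therefore invisible at first order exactly when $g_W=0$
and all $a_j$ vanish. These equations fall into three groups:
\begin{itemize}
\item $a_5=a_6=0$ gives $P^\pm=0$.
\item $a_1=a_2=0$ gives $\delta V^+=S^+$ and $A^+=wS^+$. Then $a_0=2(1+w^2/X)S^+$, so all
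three functions vanish. In particular $\kappa=0$.
\item $a_4=0$ gives $A^-=wS^-$. Using $1-x=(X+w^2)/X^2$ and $z=w/X$, one then has
\[
\omega\,a_3=\frac{X+w^2}{X^2}\left[2X\hat V^-+(X^2-X+w^2)\,\hat S^-\right].
\]
\end{itemize}
The polynomials $X$ and $X^2-X+w^2$ have no common factor, so the last bracket can vanish
only if $X$ divides $\hat S^-$. This establishes the first result. \emph{The combinations
invisible at first order are precisely}
\begin{equation}\label{eq:blind}
\hat V^-=-(X^2-X+w^2)\,\Phi,\qquad\hat A^-=2wX\,\Phi,\qquad\hat S^-=2X\,\Phi,
\end{equation}
\emph{with $\Phi(X,w)$ any real polynomial and all other couplings zero.}

The choice $\Phi=1$ is a parity violating operator of dimension~10. A polynomial $\Phi$ of
degree $d$ gives an operator of order $d+2$, so there are $n(n-1)/2$ invisible
combinations through order $n$. The number of measurable ones is
\begin{equation}\label{eq:count}
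8+4n(n+2)-\frac{n(n-1)}2=8+\frac{n(7n+17)}2 .
\end{equation}
Table~\ref{tab:count} lists the first cases. Because the form factors are polynomials, the
count is the same for data in any open region of $(\hat s,\Theta)$.

\begin{table}[htb]
\begin{tabular}{l|cccc}
\hline\hline
Highest dimension&\quad6\quad&\quad8\quad&\quad10\quad&\quad12\quad\\\hline
Interfering couplings&8&20&40&68\\
Measurable combinations&8&20&39&65\\\hline\hline
\end{tabular}
\caption{\label{tab:count}Cumulative numbers of real couplings, including the two in the
decay. The first column is the case treated in Ref.~\cite{Torma}.}
\end{table}

The origin of~(\ref{eq:blind}) is the unobserved quark helicity. Collect the amplitudes
into real vectors
\begin{equation}\label{eq:psi}
\psi_h=\left(yP_h,\ \frac{\sin\Theta}{\gamma}L_h,\ -\frac{R_h}{X\beta},\ hN_h\right).
\end{equation}
Equation~(\ref{eq:Z}) depends only on $\sum_h\psi_h\psi_h^T$, which is unchanged when
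$\psi_+$ and $\psi_-$ are rotated into each other. This is the usual freedom in
decomposing a mixed state~\cite{HJW}. Locality restricts the rotation angle: inserting
(\ref{eq:blind}) into~(\ref{eq:LRN}) gives
$\psi_h=\psi_h^{\rm SM}+h\,XD\Phi\,\psi_{-h}^{\rm SM}$. The factor $D\propto\sin^2\Theta$
supplies the two units of angular momentum by which the initial states differ, and the
factor $X$ leaves the gluon pole intact. It follows that, exactly,
\begin{equation}\label{eq:example}
Z=\left(1+X^2D^2\Phi^2\right)Z_{\rm SM}.
\end{equation}

Independence at first order does not exclude a second solution far from the first, as
often occurs in quadratic fits. This question can also be settled. Define the complex
polynomials $\mathsf L=L^++iL^-$, and likewise $\mathsf R,\mathsf N,\mathsf P$. A star
will denote conjugation of the coefficients. The second result, proved in
Appendix~\ref{app:exact}, is the following. \emph{Two finite sets of interfering
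production couplings, the first with $\kappa\ne-1$, give the same $Z$ if and only if}
\begin{equation}\label{eq:flip}
(\mathsf L',\mathsf R',\mathsf P')=\frac{G^*}{G}\,(\mathsf L,\mathsf R,\mathsf P),\qquad
\mathsf N'=\frac{G}{G^*}\,\mathsf N ,
\end{equation}
\emph{where $G(X,w)$ is a polynomial coprime to $G^*$ such that}
\begin{equation}\label{eq:G}
G(0,w)=1,\qquad XD\ \text{divides}\ G-G^* .
\end{equation}
\emph{Every such $G$ for which the right-hand sides of~(\ref{eq:flip}) are polynomials
yields an amplitude of the form~(\ref{eq:amp},\ref{eq:ff}).} This is a two-variable
analogue of the conjugation of zeros in partial wave analysis~\cite{Zeros}.

If $G\neq1$, then $G\ne G^*$, and~(\ref{eq:G}) forces $G$ to have degree at least three.
But $G^*$ divides $\mathsf N$, which is nonzero because $\mathsf N(0,0)=1+\kappa$. Through
dimension~9, $\mathsf N$ has degree at most two. Hence \emph{a set of interfering
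production couplings of dimension at most nine, of any size and with $\kappa\ne-1$, shares
its distribution with no other finite set, whatever the dimension of the latter.} The
bound is sharp, since $\Phi=1$ and $\Phi=-1$ give the same $Z$ in~(\ref{eq:example}).

\section{Sensitivities}\label{sec:sens}

Let $c_i$ be any finite set of the couplings. Their statistical accuracy near the SM is
governed by the Fisher matrix
\begin{equation}
C_{ij}=\int d{\cal N}\;\frac{\partial\ln d\sigma}{\partial c_i}\,
\frac{\partial\ln d\sigma}{\partial c_j},
\end{equation}
where $d{\cal N}$ is the expected number of SM events and the luminosity is taken as
known. On the measurable combinations, $C^{-1}$ is the covariance reached in large samples
by optimal observables~\cite{Optimal}. I first consider a pure $q\bar q$ sample in which
the quark direction and all final momenta are known, with no cuts on the decay variables.

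The eight decay integrations can be done analytically. Below, $\av{\cdots}$ denotes the
uniform average over $\bf n$ and $\bar{\bf n}$, or the average with $d\Pi$. Rewrite
(\ref{eq:lin}) as
\[
\delta Z=a_0\,\zeta+(a_1-\lambda a_0)F_1+\sum_{j=2}^6a_jF_j .
\]
These seven terms are orthogonal with the weight $1/\zeta$. The first is orthogonal to the
others because $\av{F_j}=0$. For the rest, $\zeta$ is invariant under each of the three
reflections $(n_i,\nb_i)\to(-n_i,-\nb_i)$, and the six $F_j$ have six different patterns
of signs under them. The two decay terms have zero mean and are independent at fixed
${\bf n},\bar{\bf n}$. They are therefore orthogonal to each other and to $\delta Z$.
Squaring and averaging gives the third result,
\begin{align}\label{eq:fisher}
\sum_{ij}C_{ij}c_ic_j=\int d{\cal N}(X,w)\,\bigg\{&
\frac{a_0^2+I_1(a_1-\lambda a_0)^2+I_2(a_2^2+a_6^2)+I_3a_3^2+I_4(a_4^2+a_5^2)}
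{(1-x/2)^2}\nonumber\\
&+8\left(\av{\alpha_\parallel^2}-\av{\alpha_\parallel}^2\right)({\rm Re}\,g_W)^2
+4\av{\alpha_\perp^2}I_5\,|g_W|^2\bigg\}.
\end{align}

The weights are $I_j=\av{F_j^2/\zeta}$ for $j\le4$ and
$I_5=\av{|{\bf B}\times{\bf n}|^2/\zeta}$. They are positive and depend only on $\lambda$.
Appendix~\ref{app:int} shows that
\begin{equation}\label{eq:I}
\begin{aligned}
I_1&=\frac{J+2M_2+M_3-1}{\lambda^2},\qquad&I_2&=M_1-M_3-\frac{M_2+M_3}{\lambda},\\
I_3&=2(M_1+M_2),&I_4&=J-M_1+\frac{1-J-M_2}{\lambda},\\
I_5&=\tfrac12\left[3-\ln\rho-(2-\lambda^2)J\right],\quad
\end{aligned}
\end{equation}
where $\rho=\sqrt{1-\lambda^2}$ and
\begin{gather}
J=\frac{{\rm Li}_2(\rho)-{\rm Li}_2(-\rho)-2\ln\rho\,\artanh\rho}{2\rho},\label{eq:J}\\
M_1=\frac{1-\ln\rho-\lambda^2J}{2\rho^2},\quad M_2=\frac{1-\ln\rho-J}{\rho^2},\quad
M_3=\frac{1-(2+\lambda^2)(M_1+M_2)}{2\rho^2}.\label{eq:M}
\end{gather}
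The integrals over $\xi$ are elementary:
\begin{equation}
\av{\alpha_\parallel}=\frac{3r_W}{1+2r_W^2},\quad
\av{\alpha_\parallel^2}=\frac{6r_W^2(r_W^2-1-2\ln r_W)}{(1-r_W^2)^2(1+2r_W^2)},\quad
\av{\alpha_\perp^2}=\frac{2+r_W^2}{1+2r_W^2}-\av{\alpha_\parallel^2}.
\end{equation}
Only the integral over the SM spectrum in $\hat s$ and $\Theta$ is left, and the same five
weights serve for operators of every dimension.

At threshold $\lambda\to0$, and the weights become
\begin{equation}
I_1=\frac{\pi^2}8-1,\qquad I_2=I_5=\frac32-\frac{\pi^2}8,\qquad I_3=3-\frac{\pi^2}4,\qquad
I_4=\frac{\pi^2}8-\frac12 .
\end{equation}
For example, an event near threshold carries the information $(3/2-\pi^2/8)\,p_T^2/m^2$ on
$\tilde\kappa$, where $p_T=my$ is the transverse momentum of the top.

Equation~(\ref{eq:fisher}) splits $C$ into six blocks at every order: $(V^+,A^+,S^+)$,
$(V^-,A^-,S^-)$, $P^+$, $P^-$, ${\rm Re}\,g_W$ and ${\rm Im}\,g_W$. At order zero, the
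terms that couple $c_{AA}$ to $\kappa$ or $c_{VV}$, and $c_{AV}$ to $c_{VA}$, are odd in
$w$. They cancel for any acceptance symmetric in $\cos\Theta$. The only off-diagonal
element of the $8\times8$ matrix is then the one between $\kappa$ and $c_{VV}$. The pattern
observed numerically in Ref.~\cite{Torma} is thus exact.

Two features of real samples reduce the information:
\begin{itemize}
\item Semileptonic events. Suppose the antitop decays to two light jets that cannot be
distinguished. Since $Z$ is linear in $\bar{\bf n}$, adding the two assignments replaces
$\bar{\bf n}$ by a weighted mean $\tau\bar{\bf n}$ of the two jet
analyzers~\cite{Tweedie}. Its direction is isotropic, and its length $\tau\le1$ depends
only on the internal decay kinematics. The leptonic side still fixes $g_W$
through~(\ref{eq:score}), and the seven angular functions stay independent for $\tau\ne0$.
The count~(\ref{eq:count}) is therefore unchanged.

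At fixed $g_W=0$ the production part of~(\ref{eq:fisher}) keeps its form, with weights
\begin{equation}
\tfrac29\av{\tau^2}\le I_{1,2}^{\rm sl}\le\av{\tau^2}I_{1,2},\qquad
\tfrac13\le I_{3,4}^{\rm sl}\le I_{3,4}.
\end{equation}
Indeed $F_{1,2}$ and $\zeta-1$ are odd in $\bar{\bf n}$, so their weight at fixed $\tau$ is
$\tau^2\av{F_j^2/[1-\tau^2(\zeta-1)^2]}$. The average increases from $2/9$ at $\tau=0$ to
$I_j$ at $\tau=1$. For $F_{3,4}$ the lepton alone supplies $\av{n_i^2}=1/3$, and losing the
jet labels cannot add information.

\item Mixed initial states. A hadron collider measures the sum of the functions $Z$ for
gluon fusion and for each quark flavor and direction, weighted by parton luminosities. At
fixed $\hat s$ these weights depend on the rapidity of the pair, while the $Z$'s do not. If
the weight of one $q\bar q$ channel is not a linear combination of the others, its $Z$ is
determined separately. The results of Sec.~\ref{sec:dsigma} then hold for that channel,
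whatever new physics affects gluon fusion. For the four-quark couplings,
(\ref{eq:fisher}) becomes an upper bound on the information.
\end{itemize}

\section{Conclusions and prospects}\label{sec:concl}

The eight measurable couplings of $q\bar q\to t\bar t$ at dimension~6 are the first term of
the sequence $8,20,39,65,\ldots$ in Eq.~(\ref{eq:count}). Every combination missed by the
interference is a polynomial multiple of one operator of dimension~10. Below that dimension
the interfering production couplings have no discrete ambiguity either, provided
$\kappa\neq-1$. A fit can therefore include all twelve new couplings of dimensions 7 and~8
without acquiring a flat direction, and Eq.~(\ref{eq:fisher}) gives the statistical cost of
doing so.

These are tree-level statements in the narrow width approximation. A numerical projection
would also need parton distributions, QCD corrections and detector effects. Operators that
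do not interfere must be absent or constrained elsewhere, because their squares can imitate
higher interfering operators. For instance, a color singlet product of vector currents adds
a term proportional to $X^2Z_{\rm SM}$, as does $\hat V^+\propto X$ at first order. I have
not classified the operators in gluon fusion, where the rotation of two initial states is
replaced by a larger group.

\appendix
\section{The general amplitude}\label{app:basis}

Put $Q=k_1+k_2$ and $\Delta=p_1-p_2$. By Fierz rearrangement, any four-quark contact
amplitude is a sum of products of a light bilinear and a top bilinear. For the SM helicities
the only light bilinear is $j=j_h$. Of the two color structures only the octet interferes.

Levi-Civita tensors can be moved onto the top line, since $\epsilon^{\mu\nu\rho\sigma}$
times the unit matrix is proportional to
$\gamma_5\gamma^{[\mu}\gamma^\nu\gamma^\rho\gamma^{\sigma]}$. After contracting indices,
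each term is a string of slashed vectors, possibly with $\gamma_5$, times scalar products.
The Dirac equations remove $\slashed Q$ and $\slashed K$. Also $j\cdot Q=j\cdot\Delta=0$,
and products of two momenta are at most linear in $X$ and $w$. The remaining structures,
each multiplied by $1$ or $\gamma_5$, are
\[
\slashed j,\qquad j\cdot K,\qquad\slashed j\slashed\Delta,\qquad(j\cdot K)\slashed\Delta .
\]
The last two reduce to the first two by the Dirac equations and the identities
\begin{equation}
\slashed j\slashed\Delta=h\,\slashed j\slashed Q\gamma_5,\qquad
2(j\cdot K)\slashed\Delta=2(\Delta\cdot K)\slashed j+[\slashed K,\slashed j\slashed\Delta].
\end{equation}
The second identity is Clifford algebra. To verify the first, take $j=(0,\bm\epsilon)$ in
the ZMF and use $\bm\epsilon\times\hat{\bf p}=ih\bm\epsilon$. Both sides then equal
$h\sqrt{\hat s}\,\bm\Sigma\cdot\bm\epsilon$, where $\bm\Sigma$ is the Dirac spin matrix.

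No step divides by an invariant or raises the number of momenta. This gives the polynomial
form factors and the dimensions stated in Sec.~\ref{sec:par}. The four structures are
independent, since~(\ref{eq:LRN}) is inverted by~(\ref{eq:inv}) below. Each monomial is the
amplitude of a Hermitian operator: $K$ and $\Delta$ correspond to
$i\overleftrightarrow\partial$ inside the bilinears, and $\hat s$ to $-\partial^2$ acting on
one of them. The coefficients are therefore real.

The only other tree diagram is gluon exchange. The same reduction applies to its top vertex,
with form factors that are polynomials in $\hat s$. Their values at $\hat s=0$ give the
pole, and the rest is a contact term. At $\hat s=0$, gauge invariance fixes the color charge
$V-S=1$ and forbids the axial current. Only $\kappa$ and $\tilde\kappa$ remain, as
in~(\ref{eq:ff}).

\section{Ambiguities at finite couplings}\label{app:exact}

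From~(\ref{eq:LRN}),
\begin{equation}\label{eq:inv}
\hat A=\frac{R-wN}{D},\quad V=N-w\hat A,\quad S=\frac{L-V}{X-1},\quad
wL-R=(X-1)(wS-A).
\end{equation}
These relations hold for each $h$, and hence for the complex combinations $f^++if^-$.

\emph{Necessity.} The ten angular functions in~(\ref{eq:Z}) are linearly independent, so $Z$
determines $\sum_h\psi_h\psi_h^T$. Two real $4\times2$ matrices $M,M'$ with $MM^T=M'M'^T$
differ by an orthogonal $2\times2$ matrix acting on the right. For $\Psi=\psi^++i\psi^-$
this means that, at each physical point, either $\Psi'=U\Psi$ or $\Psi'=U\Psi^*$, with
$|U|=1$. Up to real kinematic factors,
$\Psi=(\mathsf P,\mathsf L,\mathsf R,i\mathsf N^*)$. The two alternatives are therefore
\begin{align*}
\text{(i)}\quad&(\mathsf L',\mathsf R',\mathsf P')=U(\mathsf L,\mathsf R,\mathsf P),&
\mathsf N'&=U^*\mathsf N,\\
\text{(ii)}\quad&(\mathsf L',\mathsf R',\mathsf P')=U(\mathsf L^*,\mathsf R^*,\mathsf P^*),&
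\mathsf N'&=-U^*\mathsf N^* .
\end{align*}
They say that $\Psi'\Psi'^\dagger$ equals $\Psi\Psi^\dagger$ or its conjugate, which are
polynomial conditions on $(X,w)$. Two proper algebraic subsets cannot cover an open region,
so one alternative holds identically.

Then $U$ is the rational function $\mathsf L'/\mathsf L$ or $\mathsf L'/\mathsf L^*$. It
obeys $UU^*=1$, and the relations extend to unphysical $(X,w)$. By~(\ref{eq:ff}),
$\mathsf L(0,w)=\mathsf L'(0,w)=1$. Thus $U$ is regular and equal to one on the line $X=0$.

The hyperbola $D=0$ passes through the origin. On it, (\ref{eq:inv}) gives
$\mathsf R=w\mathsf N$ and $\mathsf R'=w\mathsf N'$. Since $\mathsf N(0,0)=1+\kappa\ne0$,
the product $w\mathsf N$ is nonzero on a short arc around the origin, except at the origin
itself. In case~(ii) this implies $U=-U^*$ on the arc, which contradicts $U(0,0)=1$. In
case~(i) it implies $U=U^*$, and so $U=1$ on the arc by continuity.

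Write $U=H/G$ in lowest terms. Since $U\mathsf L$ is a polynomial, $G$ divides $\mathsf L$.
Hence $G(0,w)$ is a nonzero constant, which I normalize to one, and then $H(0,w)=1$. The
equation $HH^*=GG^*$ and unique factorization give $H=G^*$. The polynomial $G-G^*$ vanishes
on $X=0$ and on an arc of the irreducible conic $D=0$, so it is divisible by $XD$. This
proves~(\ref{eq:flip}) and~(\ref{eq:G}).

\emph{Sufficiency.} Equation~(\ref{eq:flip}) multiplies $\Psi$ by a phase, so it preserves
$Z$. It remains to check that the primed form factors defined by~(\ref{eq:inv}) have the
form~(\ref{eq:ff}). Write $\mathsf L=G\mathsf L_0$, $\mathsf R=G\mathsf R_0$ and
$\mathsf N=G^*\mathsf N_0$. Then
\[
\mathsf R'-w\mathsf N'=\mathsf R-w\mathsf N-(G-G^*)(\mathsf R_0+w\mathsf N_0).
\]
By~(\ref{eq:G}), $\hat A'$ is a polynomial and agrees with $\hat A$ at $X=0$. The same
follows for $V'$.

The real polynomial $X-1$ cannot divide $G$, because $G$ is coprime to $G^*$. The last
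relation in~(\ref{eq:inv}) therefore gives $w\mathsf L_0=\mathsf R_0$ at $X=1$. There
$D=-w^2$, so that $V'=R'/w=L'$, and $S'$ is a polynomial too. Finally, $G(0,w)=1$ shows that
$S'$ and $P'$ equal $\kappa$ and $\tilde\kappa$ at $X=0$.

\section{The angular integrals}\label{app:int}

Reverse the sign of $\nb_2$. Then $F_1=n_1\nb_1+n_2\nb_2$, and
$\zeta=1+n_3\nb_3+\lambda F_1$ is invariant under ${\bf n}\leftrightarrow\bar{\bf n}$ and
under common rotations about ${\bf e}_3$. Such a rotation takes $F_2$ to $F_6$ and $F_4$ to
$F_5$, which explains the repeated weights in~(\ref{eq:fisher}). Define
\[
J=\av{1/\zeta},\qquad M_1=\av{n_3^2/\zeta},\qquad M_2=\av{n_3\nb_3/\zeta},\qquad
M_3=\av{n_3^2\nb_3^2/\zeta}.
\]
The symmetries give $I_3=2(M_1+M_2)$, $I_4=J-M_1+\av{F_1/\zeta}$ and
$I_2=M_1-M_3+\av{n_3\nb_3F_1/\zeta}$. Substituting $\lambda F_1=\zeta-1-n_3\nb_3$ here and
in $I_1$ yields the first four entries of~(\ref{eq:I}).

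Now fix $\bar{\bf n}$ and put $c=\nb_3$. Then $B^2=\lambda^2+\rho^2c^2$ and
$1-B^2=\rho^2(1-c^2)$. Let
\[
f_0=\frac{\artanh B}{B},\qquad f_1=\frac{f_0-1}{B^2},\qquad f_2=\frac{3f_1-f_0}{B^2}.
\]
The averages over $\bf n$ of $1/\zeta$, $n_i/\zeta$ and $n_in_j/\zeta$ are, respectively,
\begin{equation}\label{eq:avn}
f_0,\qquad-f_1B_i,\qquad\tfrac12\left[(f_0-f_1)\delta_{ij}+f_2B_iB_j\right].
\end{equation}
The remaining average is $\int_0^1dc$. Differentiation verifies that
\[
\lambda^2f_1=\frac{d}{dc}\left[cf_0-\artanh c\right],\qquad
(2B^2-\lambda^2)f_0-1=\frac{d}{dc}\left[cB^2f_0-\artanh c\right].
\]
Both brackets vanish at $c=0$ and tend to $-\ln\rho$ as $c\to1$. Therefore
\begin{equation}\label{eq:two}
\av{f_1}=-\frac{\ln\rho}{\lambda^2},\qquad\av{B^2f_0}=\frac{1-\ln\rho+\lambda^2J}{2}.
\end{equation}
The second of these gives $I_5=\av{B^2(f_0-f_1)}=\av{B^2f_0}-J+1$, as in~(\ref{eq:I}).

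At fixed $c$ one has $\rho\,\partial f_0/\partial\rho=f_1-f_0$, so that
$d(\rho J)/d\rho=-\ln\rho/(1-\rho^2)$. As $\rho\to0$, $J$ grows only logarithmically and
$\rho J\to0$. Integration gives~(\ref{eq:J}).

Next, $M_1=\av{c^2f_0}$ and $M_2=-\av{c^2f_1}$. Inserting $c^2=(B^2-\lambda^2)/\rho^2$ and
using~(\ref{eq:two}) gives their values in~(\ref{eq:M}). By~(\ref{eq:avn}) one also has
$2M_1=\av{f_0-f_1+c^2f_2}$, whence $\lambda^2\av{c^2f_2}=2M_1-1$. The definition of $f_2$
gives $\av{c^2B^2f_2}=-M_1-3M_2$. Subtracting these two relations leaves
$\rho^2\av{c^4f_2}=1-3(M_1+M_2)$. Finally, $2M_3=\av{c^2(f_0-f_1)+c^4f_2}$, which is the
last entry of~(\ref{eq:M}).

\end{document}
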